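\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\B}{$\hfill\Box$}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\iy}{\infty}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE SPECTRAL DATA CHARACTERIZATION
FOR THE MATRIX STURM-LIOUVILLE OPERATOR}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We give a short, self-contained proof of Bondarenko's
characterization of the eigenvalues and weight matrices of self-adjoint
matrix Sturm-Liouville operators with square integrable potentials on a
finite interval. The spectrum is not restricted in any way. Each group of
close eigenvalues is handled by one almost unitary matrix, and the potential
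is given by a closed formula in terms of one positive integral operator.
The original statement contains an incorrect remainder estimate, so we prove
the theorem in the corrected form later given by its author.

\bigskip

{\bf 1. Introduction.}\\

{\it 1.1.} This paper concerns the question of which sequences are the
eigenvalues and weight matrices of a self-adjoint matrix Sturm-Liouville
operator.

For scalar equations the answer is classical [1, 2]. In the matrix case,
uniqueness was proved by Yurko [3]. Chelkak and Korotyaev [4] characterized
the data when the spectrum is asymptotically simple, and Mykytyuk and Trush
[5] did so for potentials in $W_2^{-1}$. For $L_2$-potentials and arbitrary
spectrum the question was settled by Bondarenko [6, Theorem~1]. One
asymptotic formula of [6] is wrong, and she corrected the theorem in
[7, Theorem~2]. Both proofs use the method of spectral mappings. Contour
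integration leads to an infinite linear system, which is rescaled according
to the grouping of the eigenvalues and solved in a space of bounded
sequences. The solution is then estimated and differentiated term by term.
The recent reformulation in [8] is deduced from [6, 7].

We prove the corrected theorem without this machinery. The initial values of
the $m$ normalized eigenfunctions with eigenvalues near $n^2$ form a square
matrix. Orthonormality shows that it is almost a multiple of a unitary
matrix, and Green's formula shows that it almost diagonalizes the matrix
$\om$ defined below. All the asymptotics follow from these two facts by
linear algebra, with no characteristic determinant and no contour integrals.
Conversely, the same two facts make the Gelfand-Levitan kernel belong to
$W_2^1$. One differentiation rule then gives the potential, the differential
equation and the orthogonality of the eigenfunctions.

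Several ingredients are known. Initial values of eigenfunctions and the
corresponding bases of vector cosines are used in [8]; see also [7]. The plan
of the sufficiency proof is that of Gelfand and Levitan [1]. It is closest
to the scalar argument of Hryniv and Mykytyuk [9], who build a positive
operator from a Riesz basis, smooth its kernel, and obtain the second
boundary condition from orthogonality. Jodeit and Levitan [10] used the
matrix Gelfand-Levitan equation for isospectral problems. Theorem~2 below is
a matrix form of the existence part of the local Gelfand-Levitan theorem
(compare Remling [11], and see [12] for the positivity criterion of the
boundary control method). Its proof uses Krein's idea [13] of differentiating
with respect to the length of the interval. No result of inverse spectral
theory is assumed in our proof of Theorem~1.

\medskip

{\it 1.2.} Let $Q(x)$, $h$, $H$ be Hermitian $m\times m$ matrices, the
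entries of $Q$ being in $L_2(0,\pi)$. Denote by $L=L(Q,h,H)$ the problem
\[
  -Y''+Q(x)Y=\la Y,\quad x\in(0,\pi), \tag{1}
\]
\[
  U(Y):=Y'(0)-hY(0)=0,\quad V(Y):=Y'(\pi)+HY(\pi)=0. \tag{2}
\]
The notation $L\in A(\om)$ means that $h+H+\frac12\int_0^\pi Q\,dx=\om$.
A constant unitary change of basis brings $\om$ into the set $D$ of matrices
$\operatorname{diag}\{\om_1,\dots,\om_m\}$ with $\om_1\le\dots\le\om_m$.
For $\om\in D$, let $\om^{(1)}<\dots<\om^{(p)}$ be the distinct diagonal
entries, let $J_s=\{q\colon\om_q=\om^{(s)}\}$, and let $I^{(s)}$ be the
orthogonal projector onto the coordinates in $J_s$.

We write $I$ for the identity, $\|\cdot\|$ for the operator norm, and
$(X,Y)=\int_0^\pi X^*Y\,dx$ for vector or matrix functions. We put
$\rho=\sqrt\la$, $\operatorname{Re}\rho\ge0$. The symbol $\ka_n$ stands for
any sequence of numbers, vectors or matrices with square summable norms.
Asymptotic formulas concern large $n$ only.

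Eigenvalues are repeated according to their multiplicity, that is, the
number of linearly independent eigenfunctions. The next two lemmas are
proved in Section~2.

\medskip

{\bf Lemma 1.} {\it If $L\in A(\om)$, $\om\in D$, then its eigenvalues,
written in the order $\la_{01}\le\dots\le\la_{0m}\le\la_{11}\le\dots$,
satisfy
\[
  \rho_{nq}:=\sqrt{\la_{nq}}=n+\frac{\om_q}{\pi n}+\frac{\ka_n}{n},
  \quad q=\overline{1,m}. \tag{3}
\]}

For $\la$ outside the spectrum, let $\Phi(x,\la)$ be the matrix solution of
(1) with $U(\Phi)=I$, $V(\Phi)=0$. The {\it Weyl matrix} and the
{\it weight matrices} are
\[
  M(\la)=\Phi(0,\la),\qquad
  \al_{nq}=\operatorname*{Res}_{\la=\la_{nq}}M(\la),
\]
and $\Lambda=\{\la_{nq},\al_{nq}\}_{n\ge0,\,q=\overline{1,m}}$ are the
{\it spectral data} of $L$.

Let Sp be the class of collections $\{\la_{nq},\al_{nq}\}$ in which equal
numbers $\la_{nq}$ carry equal matrices $\al_{nq}$. In each group of indices
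with the same $\la_{nq}$, put $\al'_{nq}=\al_{nq}$ for one index and
$\al'_{nq}=0$ for the others. Set $\al_n^{(s)}=\sum_{q\in J_s}\al'_{nq}$.
We allow any numbering of the spectral data for which (3) holds. For large
$n$, the matrices $\al_n^{(s)}$ do not depend on these choices.

\medskip

{\bf Lemma 2.} {\it If $L\in A(\om)$, $\om\in D$, then
\[
  \al_n^{(s)}=\frac2\pi I^{(s)}+\ka_n,\quad s=\overline{1,p},\qquad
  \sum_{s=1}^p\al_n^{(s)}=\frac2\pi I+\frac{\ka_n}{n}, \tag{4}
\]
\[
  (I-I^{(s)})\al_{nq}=\ka_n,\quad q\in J_s,\quad s=\overline{1,p}. \tag{5}
\]}

{\bf Inverse Problem 1.} Recover $Q$, $h$, $H$ from $\Lambda$.

\medskip

The theorem to be proved is the following.

\medskip

{\bf Theorem 1.} {\it Let $\om\in D$. A collection
$\{\la_{nq},\al_{nq}\}\in\mathrm{Sp}$ is the spectral data of some
$L\in A(\om)$ if and only if the following conditions hold.

1) The collection satisfies (3) and (4).

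2) Each $\la_{nq}$ is real, $\al_{nq}=\al_{nq}^*\ge0$, and the rank of
$\al_{nq}$ is the number of times $\la_{nq}$ occurs in the collection.

3) The only entire row vector $\ga(\la)$ such that
$\ga(\la)=O(\exp(\pi|\operatorname{Im}\rho|))$ as $|\la|\to\iy$ and
$\ga(\la_{nq})\al_{nq}=0$ for all $n,q$ is $\ga\equiv0$.}

\medskip

{\bf Remark.} In [6] the theorem is printed with
\[
  \al_n^{(s)}=\frac2\pi I^{(s)}+\frac{\ka_n}{n},\quad s=\overline{1,p},
  \tag{$4'$}
\]
in place of (4). Since $(4')$ implies (4), Theorem~1 contains the
sufficiency assertion of [6] as printed. For $p=1$ the two theorems are
identical. For every $\om$ with $p>1$, condition $(4')$ is {\it not}
necessary (Example~1), so that assertion of [6] has to be changed. The
corrected theorem of [7] is Theorem~1 with (5) added to condition~1. We
prove that (5) is necessary and do not use it for sufficiency, so that
theorem is obtained in full.

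\medskip

Section~2 deals with necessity. In Section~3 we construct the coefficients
from the data, and in Section~4 we show that the resulting problem has the
prescribed spectral data.\\

{\bf 2. Necessity.}\\

{\it 2.1.} Let $L\in A(\om)$, where for now $\om$ is any Hermitian matrix.
The problem $L$ defines the self-adjoint operator with compact resolvent
whose quadratic form is
\[
  (Y',Y')+(Y,QY)+Y^*(0)hY(0)+Y^*(\pi)HY(\pi),\quad Y\in W_2^1.
\]
This form lies between the forms of the two problems
$L(\pm\|Q(x)\|I,\pm\|h\|I,\pm\|H\|I)$. Each of these consists of $m$ copies
of a scalar problem. The eigenvalues $\la_0^\pm<\la_1^\pm<\dots$ of a scalar
problem (1), (2) satisfy the textbook estimate $\la_n^\pm=n^2+O(1)$
[2, Sec.~1.1]. For the nondecreasing numbering, the min-max principle gives
$\la_n^-\le\la_{nq}\le\la_n^+$, and so
\[
  \la_{nq}=n^2+O(1). \tag{6}
\]

We often write a single letter $j$ or $k$ for a pair $(n,q)$. Let $\{y_j\}$
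be any orthonormal basis of eigenfunctions, numbered so that (6) holds, and
put $v_j=y_j(0)$. Then $y_j(x)=\vv(x,\la_j)v_j$, where $\vv$ is the matrix
solution of (1) with $\vv(0,\la)=I$, $\vv'(0,\la)=h$. For every $\nu\ne0$,
variation of constants gives
\[
  \vv(x,\la)=\cos\nu x\,I+\frac{\sin\nu x}{\nu}h
  +\int_0^x\frac{\sin\nu(x-t)}{\nu}
  \bigl(Q(t)+(\nu^2-\la)I\bigr)\vv(t,\la)\,dt. \tag{7}
\]
Taking $\nu=n$ and using Gronwall's inequality, we get, uniformly in $x$,
\[
  \vv(x,\la)=\cos nx\,I+O(1/n)\quad\text{for }\la=n^2+O(1). \tag{8}
\]
Hence $1=(y_{nq},y_{nq})=(\pi/2+O(1/n))\|v_{nq}\|^2$. In particular, the
vectors $v_j$ and the functions $y_j$ are uniformly bounded.

\medskip

{\bf Lemma 3.} {\it Locally uniformly outside the spectrum,
\[
  M(\la)=\sum_j\frac{v_jv_j^*}{\la-\la_j},\qquad
  (V(\vv))^{-1}=\sum_j\frac{v_jy_j^*(\pi)}{\la_j-\la}. \tag{9}
\]
Consequently,
\[
  \al_j=\sum_{k\colon\la_k=\la_j}v_kv_k^*, \tag{10}
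\]
and condition~2 of Theorem~1 holds.}

\medskip

{\bf Proof.} If $\la$ is not an eigenvalue, then $V(\vv)$ has trivial kernel
and is invertible. For any matrix solution $Y$ of (1), Green's formula reads
\[
  (\la-\la_j)(y_j,Y)=v_j^*U(Y)-y_j^*(\pi)V(Y).
\]
By (6), the expansion $Y=\sum_jy_j\,(y_j,Y)$ therefore converges uniformly
in $x$. Evaluating it at $x=0$ for $Y=\Phi$ and for $Y=\vv\,(V(\vv))^{-1}$
gives (9), and (10) follows. The vectors $v_k$ in (10) are linearly
independent, because the functions $y_k=\vv(\cdot,\la_j)v_k$ are. This gives
condition~2. \B

\medskip

{\it 2.2.} We turn to the asymptotics. Introduce the bounded sequences of
$m\times m$ matrices
\[
  B_n=\sqrt{\frac\pi2}\,[v_{n1},\dots,v_{nm}],\qquad
  Z_n=\frac\pi2\operatorname{diag}\{\la_{nq}-n^2\}_{q=1}^m. \tag{11}
\]
The three relations
\[
  B_n^*B_n=I+\frac{\ka_n}{n},\qquad B_nB_n^*=I+\frac{\ka_n}{n},\qquad
  B_n=W_n+\frac{\ka_n}{n}\ \ (W_n\text{ unitary}) \tag{12}
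\]
are equivalent, since each says that the singular values of $B_n$ are
$1+\ka_n/n$.

\medskip

{\bf Lemma 4.} {\it Relations (12) hold, and
\[
  B_nZ_nB_n^*=\om+\widehat Q_n+O(1/n),\qquad
  \widehat Q_n:=\frac12\int_0^\pi Q(x)\cos2nx\,dx. \tag{13}
\]}

{\bf Proof.} 1) Let $\la=n^2+\mu$, $\mu=O(1)$. Insert (8) into the integral
in (7) with $\nu=n$. Since $2\sin n(x-t)\cos nt=\sin nx+\sin n(x-2t)$ and
$\int_0^x\sin n(x-2t)\,dt=0$, we obtain
\[
  \vv(x,\la)=\cos nx\,I
  +\frac{\sin nx}{n}\Bigl(h+\frac12\int_0^x(Q(t)-\mu I)\,dt\Bigr)
  +\frac{G_n(x)}{2n}+O(n^{-2}),
\]
where $G_n(x)=\int_0^x\sin n(x-2t)\,Q(t)\,dt$. By Bessel's inequality,
$\sum_n\|G_n(x)\|^2$ is bounded uniformly in $x$, so the $L_2$-norms of
$G_n$ are square summable. The integral over $(0,\pi)$ of $\cos nx$ times
the second term is $O(n^{-2})$, by one integration by parts. Thus
\[
  (\vv(\cdot,\la_{nq}),\vv(\cdot,\la_{nl}))=\frac\pi2I+\frac{\ka_n}{n}.
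\]
Multiplying by $v_{nq}^*$ on the left and $v_{nl}$ on the right gives
$\de_{ql}=\frac\pi2v_{nq}^*v_{nl}+\ka_n/n$. This is the first relation
in (12).

2) Multiply equation (1) for $y=y_{nq}$ by $\cos nx$ and integrate by parts
twice:
\[
  (\la_{nq}-n^2)\int_0^\pi y\cos nx\,dx
  =hy(0)+(-1)^nHy(\pi)+\int_0^\pi Qy\cos nx\,dx.
\]
By (8), this becomes
$\frac\pi2(\la_{nq}-n^2)v_{nq}=(\om+\widehat Q_n)v_{nq}+O(1/n)$, that is,
$B_nZ_n=(\om+\widehat Q_n)B_n+O(1/n)$. It remains to multiply by $B_n^*$ on
the right and use (12). \B

\medskip

{\bf Proof of Lemmas 1 and 2.} Let $\om\in D$, and take the nondecreasing
numbering. Since $\widehat Q_n=\ka_n$, Lemma~4 gives
$W_nZ_nW_n^*=\om+\ka_n$. By Weyl's inequality, the ordered eigenvalues of
two Hermitian matrices differ by at most the norm of their difference. Hence
$Z_n=\om+\ka_n$, which is equivalent to (3).

It follows that $W_n\om W_n^*=\om+\ka_n$. As $I^{(s)}$ is a polynomial in
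$\om$, we also have $W_nI^{(s)}W_n^*=I^{(s)}+\ka_n$. By (3), for large $n$
a number $\la_{nq}$ with $q\in J_s$ can coincide only with numbers
$\la_{nl}$, $l\in J_s$. So (10) gives
\[
  \al_n^{(s)}=\frac2\pi B_nI^{(s)}B_n^*, \tag{14}
\]
and both formulas (4) follow from (12). Finally,
$(I-I^{(s)})B_nI^{(s)}=\ka_n$. This means that $(I-I^{(s)})v_{nq}=\ka_n$ for
$q\in J_s$, and (10) yields (5). \B

\medskip

{\it 2.3.} {\bf Proof of Theorem~1 (necessity).} Only condition~3 is left.
Let $\ga$ have the properties listed there. By (10), the equality
$\ga(\la_j)\al_j\ga(\la_j)^*=0$ implies $\ga(\la_j)v_j=0$. Hence, by (9),
the function $\ga(\la)(V(\vv))^{-1}$ is entire.

Formula (7) with $\nu=\rho$ and Gronwall's inequality give
$\vv(x,\la)=O(\exp(x|\operatorname{Im}\rho|))$ for large $|\rho|$.
Differentiating (7), we then find
\[
  V(\vv)=-\rho\sin\rho\pi\,I+O(\exp(\pi|\operatorname{Im}\rho|)).
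\]
On the circles $|\la|=(N+1/2)^2$ one has
$|\sin\rho\pi|\ge C\exp(\pi|\operatorname{Im}\rho|)$ with $C>0$ independent
of $N$. Thus $\ga(\la)(V(\vv))^{-1}=O(1/N)$ on these circles, and the
maximum principle gives $\ga\equiv0$. \B

\medskip

{\bf Example 1.} Let $\om\in D$ and $p>1$. Take $h=H=0$, and let $Q(x)$ be
the matrix $\frac2\pi\om$ with the entries $(1,m)$ and $(m,1)$ replaced by
$\sum_{n\ge1}n^{-3/4}\cos2nx\in L_2(0,\pi)$. Then $L\in A(\om)$. Suppose
that $(4')$ holds. By (12) and (14), $B_n$ commutes with $I^{(1)}$ up to
$O(1/n)$, and hence so does $B_nZ_nB_n^*$. By (13), the entry $(1,m)$ of
$\widehat Q_n$ is then $O(1/n)$. But this entry equals $\frac\pi4n^{-3/4}$.
So $(4')$ fails for $L$.\\

{\bf 3. Solution of Inverse Problem~1.}\\

{\it 3.1.} Let $\om\in D$, and let a collection from Sp satisfy conditions~1
and~2. A nonnegative matrix of rank $r$ is a sum of $r$ matrices of the form
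$vv^*$. So we can choose vectors $v_j$ for which (10) holds. Define $B_n$ and
$Z_n$ by (11). As before, (3) gives $Z_n=\om+\ka_n$ and (14). The second
formula in (4) now gives (12), and the first gives
\[
  B_nZ_nB_n^*=\sum_{s=1}^p\om^{(s)}B_nI^{(s)}B_n^*+\ka_n=\om+\ka_n. \tag{15}
\]
Put $d_0=1/\pi$, $d_n=2/\pi$ for $n\ge1$, and
\[
  f(x)=\frac12\sum_{n=0}^\iy
  \Bigl(\sum_{q=1}^mv_{nq}v_{nq}^*\cos\rho_{nq}x-d_n\cos nx\,I\Bigr).
  \tag{16}
\]

{\bf Lemma 5.} {\it The series (16) converges in $L_2(-2\pi,2\pi)$. Its sum
is even, has Hermitian values and belongs to $W_2^1(-2\pi,2\pi)$.}

\medskip

{\bf Proof.} All the terms are smooth, even and Hermitian. It is therefore
enough to consider large $n$ and the interval $(0,2\pi)$. Put
\[
  \theta_{nq}=\rho_{nq}-n=\frac{\la_{nq}-n^2}{2n}+O(n^{-3}).
\]
The addition formula and Taylor's formula give
\[
  \cos\rho_{nq}x=\Bigl(1-\frac{\theta_{nq}^2x^2}{2}\Bigr)\cos nx
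  -\theta_{nq}x\sin nx+O(n^{-2}),
\]
where the remainder is estimated in the norm of $C^1[0,2\pi]$. By (12)
and (15),
\[
  \sum_qv_{nq}v_{nq}^*=\frac2\pi I+\frac{\ka_n}{n},\qquad
  \sum_q\theta_{nq}v_{nq}v_{nq}^*=\frac{2\om}{\pi^2n}+\frac{\ka_n}{n}.
\]
Hence the $n$-th bracket in (16) equals
\[
  -\frac{2\om x}{\pi^2}\,\frac{\sin nx}{n}
  +\frac{\ka_n}{n}\cos nx+x\frac{\ka_n}{n}\sin nx
  +x^2\frac{\ka_n}{n}\cos nx+O(n^{-2}),
\]
with $\ka_n$ independent of $x$. The last four terms form series that
converge in $W_2^1(0,2\pi)$. For the first term, use
$\sum_{n\ge1}n^{-1}\sin nx=(\pi-x)/2$ in $L_2(0,2\pi)$. \B

\medskip

{\it 3.2.} In this subsection, $f$ is any even function in
$W_2^1(-2\pi,2\pi)$ with Hermitian values. The kernel
$F(t,\tau)=f(t+\tau)+f(t-\tau)$ satisfies
$F(t,\tau)=F(\tau,t)=F^*(t,\tau)$. For $x\in[0,\pi]$, define the
self-adjoint operator
\[
  (S_xu)(t)=u(t)+\int_0^xF(t,\tau)u(\tau)\,d\tau \tag{17}
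\]
in $L_2((0,x),\mathbb C^m)$. It acts on matrix functions column by column.
Assume that $S_\pi\ge\ee I$ for some $\ee>0$. Extending functions by zero,
we see that $S_x\ge\ee I$ for all $x$. So we may put
\[
  [X,Y]_x=\int_0^xX^*(t)(S_x^{-1}Y)(t)\,dt,
\]
and $[X,Y]_x^*=[Y,X]_x$. A dot will denote $\partial/\partial x$. Regard
$g=F(t,x)$ and $c_\la=\cos\rho t\,I$ as functions of $t$, and define
\[
  \begin{gathered}
  a(x)=F(x,x)-[g,g]_x,\qquad b(x)=f'(2x)-[g,\dot g]_x,\\
  Q=2(a^2-b-b^*),\qquad h=-2f(0).
  \end{gathered} \tag{18}
\]
The matrices $a$, $Q$ and $h$ are Hermitian.

\medskip

{\bf Theorem 2.} {\it Let $S_\pi\ge\ee I$, $\ee>0$. Then the entries of $Q$
lie in $L_2(0,\pi)$, and the solution $\vv$ corresponding to $Q$ and $h$
satisfies
\[
  (\vv(\cdot,\la),\vv(\cdot,\mu))=(c_\la,S_\pi^{-1}c_\mu),
  \quad\la,\mu\in\mathbb R. \tag{19}
\]}

{\bf Proof.} 1) Suppose first that $f$ is a polynomial. Then
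$F(t,\tau)=P(t)R(\tau)$ with rectangular polynomial matrices $P$, $R$. For a
smooth function $Y(x,t)$, the solution of $S_xu=Y(x,\cdot)$ is
\[
  u(x,t)=Y(x,t)-P(t)\Bigl(I+\int_0^xRP\,d\tau\Bigr)^{-1}
  \int_0^xR(\tau)Y(x,\tau)\,d\tau.
\]
The inverse exists: a null vector $\xi$ of the matrix in parentheses
satisfies $S_x(P\xi)=0$, so $P\xi=0$ on $(0,x)$, and then $\xi=0$. Thus $u$
is smooth on $[0,\pi]^2$, which justifies the differentiations below.

Let $TY$ be the value of $u$ on the diagonal. Setting $t=x$ in (17) gives
\[
  (TY)(x):=u(x,x)=Y(x,x)-[g,Y]_x.
\]
In particular $Tg=a$, and $T\dot g=b$ because $f'(0)=0$. Differentiating
$S_xu=Y$ in $x$, we get $S_x\dot u=\dot Y-g\,TY$. So for smooth $X(x,t)$ the
derivative of $[X,Y]_x$ is
$X^*(x,x)\,TY+[\dot X,Y]_x+[X,\dot Y]_x-[X,g]_x\,TY$, that is,
\[
  \frac{d}{dx}[X,Y]_x=[\dot X,Y]_x+[X,\dot Y]_x+(TX)^*\,TY. \tag{20}
\]

2) We show that $Tc_\la=\vv(\cdot,\la)$. Write $c=c_\la$ and
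$w(x,\cdot)=S_x^{-1}c$. The equation $S_xw=c$ and its first two derivatives
in $t$, taken at $t=x$, read
\[
  \begin{gathered}
  \eta(x):=w(x,x)=c(x)-[g,c]_x,\qquad
  \psi(x):=w_t(x,x)=c'(x)-[\dot g,c]_x,\\
  w_{tt}(x,x)=c''(x)-[\ddot g,c]_x.
  \end{gathered}
\]
Here $\eta=Tc$. Rule (20) gives
\[
  a'=b+b^*-a^2,\qquad\eta'=\psi-a\eta,\qquad
  \psi'=w_{tt}(x,x)-b^*\eta. \tag{21}
\]
To find $w_{tt}(x,x)$, note that $F_{tt}=F_{\tau\tau}$ and
$F_\tau(t,0)=F_t(0,\tau)=0$. The last equality implies $w_t(x,0)=0$.
Differentiate $S_xw=c$ twice in $t$, use $c''=-\la S_xw$, and integrate by
parts twice. The boundary terms at $\tau=0$ vanish, and we obtain
\[
  S_x(w_{tt}+\la w)=g\,\psi(x)-\dot g\,\eta(x).
\]
Applying $S_x^{-1}$ and setting $t=x$ gives
$w_{tt}(x,x)=a\psi-b\eta-\la\eta$. Now (21) yields
\[
  \eta''=\psi'-a'\eta-a(\psi-a\eta)=2(a^2-b-b^*)\eta-\la\eta=Q\eta-\la\eta.
\]
Also $\eta(0)=I$ and $\eta'(0)=-a(0)=h$. Thus $Tc_\la=\vv(\cdot,\la)$.
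Integrating (20) over $(0,\pi)$ with $X=c_\la$, $Y=c_\mu$ gives (19).

3) In the general case, choose polynomials $f_N\to f$ in
$W_2^1(-2\pi,2\pi)$, and hence uniformly. Passing to their even Hermitian
parts, we may take them even and Hermitian. Mark the objects built from $f_N$
by the index $N$. Uniformly in $x$, we have $g_N\to g$ and
$\dot g_N\to\dot g$ in $L_2(0,\pi)$, and $\|S_{x,N}-S_x\|\to0$. So
$S_{x,N}\ge\ee I/2$ for large $N$, and $\|S_{x,N}^{-1}-S_x^{-1}\|\to0$
uniformly in $x$. By (18), $a_N\to a$ uniformly and $b_N\to b$ in
$L_2(0,\pi)$. Hence $Q_N\to Q$ in $L_2(0,\pi)$, and $h_N\to h$. By (7) and
Gronwall's inequality, $\vv_N(\cdot,\la)\to\vv(\cdot,\la)$ uniformly for
each $\la$. Therefore (19) passes to the limit. \B

\medskip

This leads to the following procedure, which is justified in Section~4.

\medskip

{\bf Algorithm 1.} {\it Let $\Lambda$ satisfy the conditions of Theorem~1.

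(1) Read $\om$ from (3), choose $v_j$ as in (10), and form $f$ by (16).

(2) Invert the operators (17), and compute $Q$ and $h$ by (18).

(3) Put $H=\om-h-\frac12\int_0^\pi Q\,dx$.}

\medskip

The output is the only problem with spectral data $\Lambda$. Indeed,
$\Lambda$ determines $M(\la)$ by Lemma~3, and $M(\la)$ determines $Q$, $h$,
$H$ by [3]. This uniqueness is not needed for Theorem~1.\\

{\bf 4. Sufficiency.}\\

{\it 4.1.} Let a collection from Sp satisfy conditions~1--3. Take $v_j$,
$B_n$, $Z_n$ and $f$ from Subsection~3.1, and put
$e_j(t)=v_j\cos\rho_jt$.

\medskip

{\bf Lemma 6.} {\it There is $\ee>0$ such that $S_\pi\ge\ee I$. Moreover,
$(e_j,S_\pi^{-1}e_k)=\de_{jk}$.}

\medskip

{\bf Proof.} Let $e_{nq}^0(t)$ be the $q$-th column of
$\sqrt{d_n}\cos nt\,W_n$, where $W_n$ are the unitary matrices from (12)
and $W_0=I$. These functions form an orthonormal basis of
$L_2((0,\pi),\mathbb C^m)$. By (3) and (12), $e_{nq}-e_{nq}^0=O(1/n)$
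uniformly in $t$. So $Ee_j^0=e_j$ defines a bounded operator $E$ such that
$E-I$ is a Hilbert-Schmidt operator.

Suppose that $E^*u=0$, that is, $(u,e_j)=0$ for all $j$. The row vector
$\ga(\la)=\int_0^\pi u^*(t)\cos\rho t\,dt$ is entire and is
$O(\exp(\pi|\operatorname{Im}\rho|))$. It satisfies $\ga(\la_j)v_j=0$ for
all $j$, so $\ga(\la_j)\al_j=0$ by (10). Condition~3 gives $\ga\equiv0$.
Hence all the cosine Fourier coefficients of $u$ vanish, and $u=0$. By the
Fredholm alternative, $E$ has a bounded inverse.

For every $u$ we have
\[
  EE^*u-u=\sum_j\bigl(e_j\,(e_j,u)-e_j^0\,(e_j^0,u)\bigr).
\]
The terms with $n\le N$ form the integral operator with kernel
\[
  \sum_{n=0}^N\Bigl(\sum_{q=1}^mv_{nq}v_{nq}^*\cos\rho_{nq}t\cos\rho_{nq}\tau
  -d_n\cos nt\cos n\tau\,I\Bigr).
\]
By Lemma~5, this kernel tends to $F(t,\tau)$ in $L_2((0,\pi)^2)$. Thus
$S_\pi=EE^*\ge\|E^{-1}\|^{-2}I$, and
$(e_j,S_\pi^{-1}e_k)=(E^{-1}e_j,E^{-1}e_k)=\de_{jk}$. \B

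\medskip

{\it 4.2.} {\bf Proof of Theorem~1 (sufficiency).} By Lemmas~5 and~6,
Theorem~2 applies. Take $Q$ and $h$ from (18), and put
$y_j(x)=\vv(x,\la_j)v_j$. Then $U(y_j)=0$. By (19) and Lemma~6, the functions
$y_j$ are orthonormal.

We first find the boundary condition at $\pi$. Since $Q$ and $h$ are
Hermitian, Green's formula gives, for all $j$ and $k$,
\[
  y_j'(\pi)^*y_k(\pi)-y_j(\pi)^*y_k'(\pi)=(\la_k-\la_j)(y_j,y_k)=0. \tag{22}
\]
Let $Y=[y_{n1},\dots,y_{nm}]$. By (8) and (12),
$Y(\pi)=(-1)^n\sqrt{2/\pi}\,W_n+O(1/n)$. Fix $n$ so large that this matrix
is invertible, and put
\[
  H=-\bigl(Y'(\pi)Y(\pi)^{-1}\bigr)^*.
\]
Relations (22) with $j=(n,1),\dots,(n,m)$ say that
$y_k'(\pi)+Hy_k(\pi)=0$ for every $k$. Applied to the columns of $Y$, this
gives $H=-Y'(\pi)Y(\pi)^{-1}=H^*$. So the $y_j$ are orthonormal
eigenfunctions of the self-adjoint problem $L=L(Q,h,H)$, with eigenvalues
$\la_j$.

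By (6), for large $N$ the problem $L$ has exactly $m(N+1)$ eigenvalues below
$(N+1/2)^2$. By (3), exactly $m(N+1)$ of the given numbers $\la_j$ lie there.
Hence the $\la_j$ are all the eigenvalues of $L$, with the right
multiplicities, and $\{y_j\}$ is an orthonormal basis of eigenfunctions.
Since $y_j(0)=v_j$, Lemma~3 shows that the weight matrices of $L$ are the
given $\al_j$. Finally, Lemma~4 for $L$ and relation (15) give
\[
  h+H+\frac12\int_0^\pi Q\,dx=\lim_{n\to\iy}B_nZ_nB_n^*=\om.
\]
Thus $L\in A(\om)$, and $L$ is the problem produced by Algorithm~1. \B

\begin{center}
{\bf REFERENCES}
\end{center}
\begin{enumerate}
\item[{[1]}] Gelfand I.M., Levitan B.M. On the determination of a
  differential equation from its spectral function, Izv. Akad. Nauk SSSR,
  Ser. Mat. 15 (1951), 309-360.
\item[{[2]}] Freiling G., Yurko V.A. Inverse Sturm-Liouville Problems and
  their Applications, NOVA Science Publishers, New York, 2001.
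\item[{[3]}] Yurko V.A. Inverse problems for matrix Sturm-Liouville
  operators, Russian J. Math. Phys. 13 (2006), 111-118.
\item[{[4]}] Chelkak D., Korotyaev E. Weyl-Titchmarsh functions of
  vector-valued Sturm-Liouville operators on the unit interval, J. Funct.
  Anal. 257 (2009), 1546-1588.
\item[{[5]}] Mykytyuk Ya.V., Trush N.S. Inverse spectral problems for
  Sturm-Liouville operators with matrix-valued potentials, Inverse Problems
  26 (2010), 015009.
\item[{[6]}] Bondarenko N. Spectral analysis for the matrix Sturm-Liouville
  operator on a finite interval, Tamkang J. Math. 42 (2011), 305-327;
  arXiv:1008.4339.
\item[{[7]}] Bondarenko N. An inverse problem for the non-self-adjoint matrix
  Sturm-Liouville operator, Tamkang J. Math. 50 (2019), 71-102;
  arXiv:1407.3581.
\item[{[8]}] Bondarenko N.P. Uniform stability for the matrix inverse
  Sturm-Liouville problems, arXiv:2506.15300 (2025).
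\item[{[9]}] Hryniv R.O., Mykytyuk Ya.V. Inverse spectral problems for
  Sturm-Liouville operators with singular potentials, Inverse Problems 19
  (2003), 665-684; arXiv:math/0211247.
\item[{[10]}] Jodeit M., Levitan B.M. Isospectral vector-valued
  Sturm-Liouville problems, Lett. Math. Phys. 43 (1998), 117-122.
\item[{[11]}] Remling C. Schr\"odinger operators and de Branges spaces,
  J. Funct. Anal. 196 (2002), 323-394.
\item[{[12]}] Belishev M., Khabibullin T. Data characterization in dynamical
  inverse problem for the 1d wave equation with matrix potential,
  arXiv:2006.14333 (2020).
\item[{[13]}] Krein M.G. On integral equations generating differential
  equations of second order, Dokl. Akad. Nauk SSSR 97 (1954), 21-24.
\end{enumerate}

\end{document}
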